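# Which logics have an algebraic semantics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the propositional logics that have an algebraic semantics, with no assumption on theorems, local tabularity or finitarity. This solves a problem of Moraschini. We also show that two defining equations always suffice, and that this bound is optimal. Having an algebraic semantics is decidable in polynomial time for logics given by finite matrices, and is $\Sigma^0_3$-complete for logics given by finite Hilbert calculi.

## 1. Introduction

A *logic* $\vdash$ is a substitution-invariant consequence relation on the set $Fm$ of formulas of an algebraic language, over a denumerable set of variables. A *theory* is a set of formulas, possibly empty, that is closed under $\vdash$. A formula is *closed* if it contains no variable.

Throughout, an *equation* is a pair $\epsilon\approx\delta$ of formulas containing no variable other than $x$. It is *nontrivial* if $\epsilon\ne\delta$, and *open* if $x$ occurs in it. A set $\tau$ of equations is *defining* for $\vdash$ if there is a class $\mathsf K$ of algebras such that
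$$\Gamma\vdash\varphi\iff\tau[\Gamma]\models_{\mathsf K}\tau(\varphi)\qquad\text{for all }\Gamma\cup\{\varphi\}\subseteq Fm .$$
Here $\tau[\Gamma]=\bigcup_{\gamma\in\Gamma}\tau(\gamma)$, and $\models_{\mathsf K}$ is equational consequence relative to $\mathsf K$. A logic *has an algebraic semantics* if it has a defining set. The notion is due to Blok and Pigozzi [BP]. As in [M], we allow $\tau$ to be infinite.

A *context* $C$ is a formula, in any variables, with exactly one hole. We call $\epsilon\approx\delta$ a *Suszko equation* of $\vdash$ if
$$x,\,C[\epsilon]\vdash C[\delta]\quad\text{and}\quad x,\,C[\delta]\vdash C[\epsilon]\qquad\text{for every context }C.\tag{S}$$
These are the one-variable pairs in the Suszko congruence [C] of the theory generated by $x$.

A logic is *graph-based* if its language consists of constants and at most one unary connective.

### Previous results

Blok and Rebagliato showed that every member of a defining set is a Suszko equation [BR, Thm. 2.16]. They also gave sufficient conditions for an algebraic semantics, such as the presence of an idempotent connective. To my knowledge, the strongest results on existence are the following, due to Moraschini [M]. (The later paper [PP] studies variants of the notion.)

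* A logic that is not graph-based has an algebraic semantics if the two sides of some nontrivial open equation are logically equivalent, that is, satisfy (S) *without* the premise $x$ [M, Thm. 6.2].
* For such logics this condition is also necessary, provided the logic has a theorem in which a variable occurs [M, Thm. 8.1].
* There are characterizations for almost assertional, graph-based and locally tabular logics [M, Prop. 4.9, Thm. 10.2, §11].
* The existence problem is decidable in exponential time for finite matrices. It is undecidable for finite Hilbert calculi, by a reduction from the halting problem [M, §12].

Problem 1 of [M] asks for a characterization beyond logics with theorems. Problem 3 asks, in part, for the complexity of the problem for finite matrices.

### New results

A formula $\varphi$ *solves* $\epsilon\approx\delta$ if $\epsilon(\varphi)$ and $\delta(\varphi)$ are the same formula. Consider two conditions on a logic.

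**(A)** Every formula that solves all Suszko equations is a theorem.

**(B)** Every formula that solves all open Suszko equations belongs to every nonempty theory.

**Theorem 1.** *A logic that is not graph-based has an algebraic semantics if and only if it satisfies (A) and (B). If it has a connective of arity at least two, then (A) alone is necessary and sufficient.*

Together with the graph-based case, of which Section 6 gives a short treatment, this classifies all logics and solves Problem 1 of [M]. In two broad situations the criterion simplifies.

**Corollary 2.** *Suppose that $\vdash$ is not graph-based, and that it has no constants or has a theorem. Then it has an algebraic semantics if and only if it has a nontrivial open Suszko equation.*

**Theorem 3.** *Every logic with an algebraic semantics has a defining set of at most two equations. One equation suffices if the logic has a connective of arity at least two, or has no constants, or has a theorem. Some logics require two.*

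In particular, allowing infinite defining sets does not enlarge the class of logics with an algebraic semantics.

**Theorem 4.** *For logics in finite languages, the problem of having an algebraic semantics is*

1. *decidable in polynomial time, if the logic is given by a finite set of finite matrices;*
2. *$\Sigma^0_3$-complete, if the logic is given by a finite set of finite rules. Hardness holds even for protoalgebraic logics in one fixed language.*

The idea of padding an equation and analysing rewriting chains comes from [M, Thm. 6.2]. That construction substitutes a padding term for $x$. Such a substitution preserves logical equivalence, but it need not preserve (S). We pad only from the outside, using words that cannot overlap, and recover the value of $x$ from a rewriting step at the root.

## 2. Preliminaries

Fix a logic $\vdash$. Directly from (S), its Suszko equations form a congruence on the algebra of formulas in $x$.

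Let $\Gamma$ be a set of formulas and $\tau$ a set of equations. A *$(\Gamma,\tau)$-step* is a replacement, in either direction,
$$C[\epsilon(\gamma)]\longleftrightarrow C[\delta(\gamma)],\qquad \gamma\in\Gamma,\quad \epsilon\approx\delta\in\tau .$$
Write $\alpha\equiv_{\Gamma,\tau}\beta$ if a finite, possibly empty, chain of steps joins $\alpha$ to $\beta$. This is the congruence on $Fm$ generated by $\tau[\Gamma]$. We say that $\varphi$ *satisfies $\tau$ modulo $\Gamma$* if $\epsilon(\varphi)\equiv_{\Gamma,\tau}\delta(\varphi)$ for all $\epsilon\approx\delta\in\tau$.

**Lemma 5** ([M, Prop. 3.5]). *A set $\tau$ is defining if and only if every theory $\Gamma$ contains all formulas that satisfy $\tau$ modulo $\Gamma$.*

*Proof.* If $\varphi$ satisfies $\tau$ modulo $\Gamma$, then $\tau[\Gamma]$ entails $\tau(\varphi)$ in every algebra. This gives necessity.

Conversely, let $\mathsf K$ consist of the algebras $Fm/{\equiv_{\Gamma,\tau}}$ with $\Gamma$ a theory. In such an algebra, the class of $\varphi$ satisfies $\tau$ exactly when $\varphi\in\Gamma$. Every valuation into it is a substitution followed by the quotient map. Thus $\tau[\Delta]\models_{\mathsf K}\tau(\psi)$ says that $\sigma[\Delta]\subseteq\Gamma$ implies $\sigma(\psi)\in\Gamma$, for all substitutions $\sigma$ and theories $\Gamma$. This is equivalent to $\Delta\vdash\psi$. ∎

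**Lemma 6.** *Let $\Gamma$ be a theory and $\tau$ a set of Suszko equations. If $\alpha\in\Gamma$ and $\alpha\equiv_{\Gamma,\tau}\beta$, then $\beta\in\Gamma$.*

*Proof.* It suffices to treat one step, with context $C$ and $\gamma\in\Gamma$. Rename $x$ in $C$ to a fresh variable $z$. Take (S) for the renamed context and apply the substitution $x\mapsto\gamma$, $z\mapsto x$. ∎

**Lemma 7.** *Every logic with an algebraic semantics satisfies (A) and (B).*

*Proof.* Let $\tau$ be defining and $\epsilon\approx\delta\in\tau$. Under the hypothesis $\tau(x)$, the formulas $C[\epsilon]$ and $C[\delta]$ have the same value, so (S) holds. Thus $\tau$ consists of Suszko equations.

If $\varphi$ solves all members of $\tau$, then $\tau(\varphi)$ is valid, so $\varphi$ is a theorem. If $\varphi$ solves all open members of $\tau$, then for any $\gamma$ each member of $\tau(\varphi)$ is either valid or a member of $\tau(\gamma)$. Hence $\gamma\vdash\varphi$. ∎

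We view formulas as trees. *Positions* are words of positive integers: the root is the empty word, and $pi$ is the $i$-th child of $p$. The *label* of a formula at a word $p$ is the symbol at $p$, or a blank if $p$ is not one of its positions. Two distinct formulas have a common position at which their labels differ.

**Lemma 8.** *A nontrivial equation has at most one solution, and any solution is closed.*

*Proof.* Take a common position at which the labels of the two sides differ. If $\varphi$ is a solution, one of the subformulas at that position must be $x$. The other is some $t\ne x$ with $\varphi=t(\varphi)$. Comparing sizes, $x$ does not occur in $t$. So $\varphi=t$ is closed. ∎

**Lemma 9.** *Let $a\ne b$ be letters, and let $p,q$ be words with $q$ nonempty and $|p|+|q|\le N$. Then $a^Nb$ is not a factor (a contiguous subword) of any word $pq^k$.*

*Proof.* The final $b$ of an occurrence would have index greater than $|p|+|q|$. By periodicity, the letter $|q|$ places earlier would also be $b$. But that letter lies in the block $a^N$. ∎

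## 3. Languages with a connective of arity at least two

Let $f$ be a connective of arity at least two, and write $\alpha*\beta$ for $f(\alpha,\beta,x,\dots,x)$.

**Proposition 10.** *For every nontrivial Suszko equation $e$ there is an equation $e^*$ with the following property. If $\Gamma$ is a theory and $\varphi$ satisfies $\{e^*\}$ modulo $\Gamma$, then $\varphi\in\Gamma$ or $\varphi$ solves $e$.*

*Proof.* Let $e$ be $\epsilon\approx\delta$, and let $h$ be the greatest length of a position of $\epsilon$ or $\delta$. Put $N=2h+1$ and $w=1^N2$. Call a word *clean* if $w$ is not a factor of it. Every word of length at most $2h$ is clean.

Define contexts by
$$G_0=x*[\ ],\qquad G_{j+1}=G_j*x,\qquad G=G_N .$$
The hole of $G$ is at position $w$, and the second argument of the root of $G$ is $x$. Let $e^*$ be $G[\epsilon]\approx G[\delta]$, which is again a Suszko equation.

Suppose that $\varphi$ satisfies $\{e^*\}$ modulo $\Gamma$ and does not solve $e$. We show that $\varphi\in\Gamma$.

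**Claim.** *The labels of $\epsilon(\varphi)$ and $\delta(\varphi)$ differ at some clean word $P$.*

Take a common position $p$ at which the labels of $\epsilon$ and $\delta$ differ. If neither label is $x$, take $P=p$. Otherwise, by symmetry, the subformulas of $\epsilon$ and $\delta$ at $p$ are $x$ and $t\ne x$ respectively. There are three cases.

* Suppose $t$ is closed and $\varphi\neq t$. Then the labels of $\varphi$ and $t$ differ at a position $r$ of $t$. Take $P=pr$, which has length at most $h$.
* Suppose $t$ is closed and $\varphi=t$. Then $\epsilon(\varphi)$ and $\delta(\varphi)$ are distinct formulas whose positions have length at most $2h$. Take any position at which their labels differ.
* Suppose $x$ occurs in $t$ at a position $q$, necessarily nonempty. Let $k$ be greatest such that $q^k$ is a position of $\varphi$. Then $P=pq^{k+1}$ is a position of $\delta(\varphi)$ but not of $\epsilon(\varphi)$. It is clean by Lemma 9.

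This proves the claim.

Now take a chain of $(\Gamma,\{e^*\})$-steps from $(G[\epsilon])(\varphi)$ to $(G[\delta])(\varphi)$. Its endpoints have different labels at $wP$, so some step changes that label. A step whose context has its hole at $r$ changes labels only at words beginning with $rw$. So the chain has a step for which $rw$ is a prefix of $wP$.

We cannot have $1\le|r|\le N$, since letter $N+1$ of $wP$ is $2$ while letter $N+1$ of $rw$ would be $1$. We cannot have $|r|>N$, since $P$ is clean. Hence $r$ is empty, and the chain contains a step at the root.

Consider the first step at the root. It starts from $(G[\epsilon])(\gamma)$ or $(G[\delta])(\gamma)$ for some $\gamma\in\Gamma$. In either formula the second argument of the root is $\gamma$. At the beginning of the chain that argument was $\varphi$, and each earlier step took place inside one argument of the root. Therefore $\varphi\equiv_{\Gamma,\{e^*\}}\gamma$, and Lemma 6 gives $\varphi\in\Gamma$. ∎

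## 4. Unary languages

Suppose now that all connectives have arity at most one, and that $a,b$ are distinct unary connectives. We write a formula as a word of unary connectives followed by a variable or constant. A context can no longer store a spare copy of $x$, so a different argument is needed.

**Proposition 11.** *Let $E$ consist of one or two nontrivial Suszko equations $\epsilon_i\approx\delta_i$. Let $N\geq2$ be at least the length of each of their sides, and put*
$$w_1=a^Nbab,\qquad w_2=a^Nbbb,\qquad \tau=\{w_i\epsilon_i\approx w_i\delta_i: 1\le i\le |E|\}.$$
*If $\Gamma$ is a theory and $\varphi$ satisfies $\tau$ modulo $\Gamma$, then $\varphi\in\Gamma$ or $\varphi$ solves every open member of $E$.*

*Proof.* Write $\sim$ for $\equiv_{\Gamma,E}$. A *step* will mean a $(\Gamma,\tau)$-step. It has the form
$$zw_j\,\epsilon_j(\gamma)\longleftrightarrow zw_j\,\delta_j(\gamma)$$
for a word $z$ and some $\gamma\in\Gamma$. Since $|zw_j|>N$ and $\epsilon_j(\gamma)\sim\delta_j(\gamma)$, we have two facts.

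**(U1)** No step applies to a formula of length at most $N$.

**(U2)** If $|u|\le N$ and a chain of steps joins $u\psi$ to $\beta$, then $\beta=u\psi'$ with $\psi'\sim\psi$.

Suppose that $\varphi$ does not solve some open member $\epsilon\approx\delta$ of $E$, and let $w$ be the corresponding word $w_i$. By Lemma 6, it suffices to find $\gamma\in\Gamma$ with $\varphi\sim\gamma$.

In a formula $w\beta$, an occurrence of $a^N$ begins either at the first letter or inside $\beta$. The words $w_1,w_2$ are distinct and of equal length. So an occurrence of either of them is the initial $w$ or lies inside $\beta$. A chain from $w\epsilon(\varphi)$ to $w\delta(\varphi)$ therefore has the form $w\beta_0,\dots,w\beta_m$, where $\beta_0=\epsilon(\varphi)$ and $\beta_m=\delta(\varphi)$. Each transition from $\beta_l$ to $\beta_{l+1}$ is of one of two kinds:

* *inner:* it is itself a step;
* *outer:* $\{\beta_l,\beta_{l+1}\}=\{\epsilon(\gamma),\delta(\gamma)\}$ for some $\gamma\in\Gamma$.

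By symmetry, assume that $\epsilon=ux$, and that either $\delta$ is closed or $\delta=vx$ with $|v|\ge|u|$.

*Case 1: $\delta$ is closed, or $\delta=vx$ and $u$ is not a prefix of $v$.*

Inner transitions alone cannot lead from $u\varphi$ to a formula of the form $\delta(\chi)$. For closed $\delta$ this follows from (U1) and $u\varphi\ne\delta$. For $\delta=vx$ it follows from (U2). So there is an outer transition, and the first one starts from $u\gamma$ with $\gamma\in\Gamma$. By (U2), $\varphi\sim\gamma$.

*Case 2: $\delta=uqx$ with $q$ nonempty.*

Both kinds of transition preserve the prefix $u$. So we can write uniquely
$$\beta_l=uq^{k_l}\rho_l,\qquad\text{where $q$ is not a prefix of the formula }\rho_l .$$
Then $\varphi=q^{k_0}\rho_0$ and $k_m=k_0+1$. An outer transition changes $k_l$ by one and leaves $\rho_l$ unchanged.

For an inner transition we have $\beta_l=P\mu$ and $\beta_{l+1}=P\nu$, where $\mu\sim\nu$ and the word $P$ has $a^Nb$ as a factor. By Lemma 9, $P$ is not a prefix of any $uq^k$. Since $P$ and $uq^{k_l}$ are both prefixes of $\beta_l$, it follows that $P=uq^{k_l}P'$, where $P'$ is not a prefix of $q$. Also $q$ is not a prefix of $P'$, because $\rho_l=P'\mu$. Hence $q$ is not a prefix of $P'\nu$. This gives
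$$k_{l+1}=k_l,\qquad \rho_{l+1}=P'\nu\sim\rho_l .$$

Thus $\rho_l\sim\rho_0$ for every $l$, and some transition has $k_l=k_0$ and $k_{l+1}=k_0+1$. That transition is outer, so it passes from $u\gamma$ to $uq\gamma$ with $\gamma\in\Gamma$. Therefore
$$\gamma=q^{k_0}\rho_l\sim q^{k_0}\rho_0=\varphi .$$
∎

## 5. Proofs of Theorem 1 and Corollary 2

In this section $\vdash$ is not graph-based, so Section 3 or Section 4 applies. We first record two observations.

**(I)** *Suppose there is a nontrivial Suszko equation all of whose solutions are theorems. If it is open, or if there is a connective of arity at least two, then $\vdash$ has a single defining equation.*

This follows from Lemma 5 and Proposition 10 or 11, since theorems belong to every theory.

**(II)** *Condition (B) implies that there is a nontrivial open Suszko equation.*

Otherwise every formula solves all open Suszko equations, so (B) makes every nonempty theory equal to $Fm$. Then every equation satisfies (S). This includes $x\approx f(x,\dots,x)$ for a connective $f$ of positive arity, a contradiction.

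*Proof of Theorem 1.* Necessity is Lemma 7.

Suppose that (A) holds and that there is a connective of arity at least two. If $x$ is a theorem, then $\{x\approx x\}$ is defining. Otherwise, (A) provides a Suszko equation $\epsilon\approx\delta$ that $x$ does not solve, that is, a nontrivial one. If all its solutions are theorems, apply (I). If not, its unique solution $s$ is not a theorem. By (A), some Suszko equation $\epsilon'\approx\delta'$ is not solved by $s$. Then
$$\epsilon*\epsilon'\approx\delta*\delta'$$
is a Suszko equation with no solution, and (I) applies. In every case one equation suffices.

Now suppose that (A) and (B) hold and that the language is as in Section 4. By (II), choose a nontrivial open Suszko equation $e_1$. By (I) and Lemma 8, we may assume that it has a unique solution $s$, which is not a theorem. By (A), there is a Suszko equation $e_2$ that $s$ does not solve. Choose $e_2$ open if possible.

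Let $\tau$ be the set of two equations that Proposition 11 gives for $\{e_1,e_2\}$. Suppose that $\varphi$ satisfies $\tau$ modulo a theory $\Gamma$, but $\varphi\notin\Gamma$. By Proposition 11, $\varphi=s$ and $e_2$ is not open. By the choice of $e_2$, the formula $s$ solves all open Suszko equations. So (B) forces $\Gamma=\emptyset$. But then $\equiv_{\Gamma,\tau}$ is equality, so $s$ solves $e_2$, a contradiction. By Lemma 5, $\tau$ is defining. ∎

*Proof of Corollary 2.* Necessity follows from Lemma 7 and (II). Conversely, let $\epsilon\approx\delta$ be a nontrivial open Suszko equation. We show that there is a single defining equation.

By (I), we may assume that $\epsilon\approx\delta$ has a solution $s$ that is not a theorem. By Lemma 8, $s$ is unique and closed. So the language has a constant, and by hypothesis there is a theorem $t$. After a substitution, $t$ contains no variable other than $x$. Also $t\neq x$, since $s$ is not a theorem.

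As $t$ belongs to every theory, Lemma 6 shows that $\epsilon(t)\approx\delta(t)$ is a Suszko equation. It has no solution, because each $t(\varphi)$ is a theorem and so differs from $s$. If there is a connective of arity at least two, apply (I).

Otherwise, the solvable equation $\epsilon\approx\delta$ has, up to symmetry, the form $ux\approx us$. We have just seen that $ut\approx us$ is a Suszko equation. By transitivity, so is $ux\approx ut$. This equation is open and nontrivial, and any solution $\varphi$ equals the theorem $t(\varphi)$. Again (I) applies. ∎

## 6. Graph-based logics and the number of equations

The following is a streamlined form of Moraschini's classification [M, Thm. 10.2]. We include a proof because Theorems 3 and 4 use this form.

Let $\Box$ denote the unary connective. If there is none, all exponents below are $0$, and (G1) and (G3) are omitted. Call the logic *unital* if $x,y,\Box^jx\vdash\Box^jy$ for all $j$.

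**Proposition 12.** *A graph-based logic has an algebraic semantics if and only if one of the following holds.*

* **(G0)** *$x$ is a theorem.*
* **(G1)** *$x\vdash\Box x$.*
* **(G2)** *Condition (A) holds, and $x\approx t$ is a Suszko equation for some closed $t$.*
* **(G3)** *The logic is unital, and $\Box^kx\approx c$ is a Suszko equation for some constant $c$ and some $k\ge1$.*

*One defining equation suffices, except possibly in case (G2) for a logic without theorems, where two suffice.*

*Proof of necessity.* Let $\tau$ be defining, with class $\mathsf K$. By Lemma 7, (A) holds.

Suppose first that no member of $\tau$ has $x$ on exactly one side. If $\Box$ is present, then $\tau(x)\models_{\mathsf K}\tau(\Box x)$, which gives (G1). If $\Box$ is absent, then $x\vdash y$, so every equation is a Suszko equation. This gives (G2) if there is a constant. If the language is empty, then $\tau\subseteq\{x\approx x\}$ and (G0) holds.

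Otherwise there is a least $k$ such that
$$\tau(x)\models_{\mathsf K}\Box^kx\approx\Box^nc$$
for some $n$ and some constant $c$. We claim that every side $\Box^mx$ of a nontrivial member of $\tau$ has $m\ge k$. If the other side is closed, this is the minimality of $k$. If the equation is $\Box^mx\approx\Box^{m'}x$ with $m<m'$, iterating it gives $\Box^mx\approx\Box^Mx$ for some $M\ge k$. So $\tau(x)$ entails $\Box^mx\approx\Box^{M-k+n}c$, and again $m\geq k$.

Consequently, in a member of $\mathsf K$, whether an element $y$ satisfies $\tau$ depends only on $\Box^ky$. So whenever $\Box^k\alpha$ and $\Box^k\beta$ have the same value, $\tau(\Box^j\alpha)$ and $\tau(\Box^j\beta)$ are equivalent for all $j$. We use this three times.

* The hypotheses $\tau(x),\tau(y)$ entail $\Box^kx\approx\Box^ky$. So the logic is unital.
* If $n\ge k$, then $\tau(x)$ entails $\Box^kx\approx\Box^k(\Box^{n-k}c)$. So $x\approx\Box^{n-k}c$ is a Suszko equation, and (G2) holds.
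* If $n<k$, then $\tau(x)$ entails $\Box^k(\Box^{k-n}x)\approx\Box^kc$. So $\Box^{k-n}x\approx c$ is a Suszko equation, and (G3) holds.

*Proof of sufficiency.* We use Lemma 5. In case (G0), take $\{x\approx x\}$.

In case (G1), take $\{x\approx\Box x\}$. For a theory $\Gamma$, both ends of any step belong to $\Gamma$. A chain from $\varphi$ to $\Box\varphi$ is nonempty, so $\varphi\in\Gamma$.

In case (G2) we have $x\vdash t$. If the logic has a theorem, take $\tau=\{x\approx t\}$. If not, use (A) to add a Suszko equation that $t$ does not solve. For a nonempty theory $\Gamma$, the relation $\varphi\equiv_{\Gamma,\tau}t$ implies $\varphi\in\Gamma$ by Lemma 6. If $\emptyset$ is a theory, then no formula satisfies $\tau$ modulo $\emptyset$.

In case (G3), take $\tau=\{\Box^kx\approx c\}$, and suppose that $\Box^k\varphi\equiv_{\Gamma,\tau}c$ for a theory $\Gamma$. These formulas are distinct, so $\Gamma\ne\emptyset$. By unitality, the set
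$$J=\{j\ge 0:\Box^j\gamma\in\Gamma\}$$
does not depend on $\gamma\in\Gamma$. It contains $0$, and for $i\in J$ we have $j\in J\iff i+j\in J$. Hence $J=d\mathbb N$ for some $d\ge0$. By Lemma 6,
$$\Box^ic\in\Gamma\iff i+k\in d\mathbb N .$$

For each variable or constant $p\neq c$, let $i_p$ be least with $\Box^{i_p}p\in\Gamma$, if such a number exists. Define $h:Fm\to\mathbb Z/d\mathbb Z$ by
$$h(c)=k,\qquad h(p)=-i_p,\qquad h(\Box\psi)=h(\psi)+1,$$
with $h(p)=0$ if $i_p$ does not exist. Then $h$ vanishes on $\Gamma$, so steps preserve $h$. It follows that $h(\varphi)=0$.

If $\varphi=\Box^ic$, this gives $i+k\in d\mathbb N$, so $\varphi\in\Gamma$. If $\varphi=\Box^ip$ with $p\ne c$, the first step from $\Box^k\varphi$ shows that $i_p$ exists and $i_p\le i$. Then $i-i_p\in J$, and again $\varphi\in\Gamma$. ∎

*Proof of Theorem 3.* For logics that are not graph-based, the upper bounds were obtained in Section 5. For graph-based logics they follow from Proposition 12, since (G2) requires a constant. Example 13 below requires two equations. ∎

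## 7. Examples

The first two examples use unary connectives $a,b$ and constants $c,d,d'$.

**Example 13 (two equations are needed).** Let $\vdash$ be the logic defined by $\{x\approx c,\ d\approx d'\}$ over the class of all algebras. It has no theorems, and $x\nvdash y$. For a formula $\varphi$ in $x$, let $\varphi^\circ$ result from replacing $x$ by $c$ and $d'$ by $d$.

Suppose $\epsilon^\circ\ne\delta^\circ$, and assume by symmetry that $|\delta|\le|\epsilon|$. Take the algebra of closed formulas not containing $d'$, interpreting $d'$ as $d$. Change one value by setting $a(\epsilon^\circ)=c$. Under $x\mapsto c$, the formula $a\epsilon$ has value $c$, while $a\delta$ has value $a\delta^\circ\neq c$. Thus $x,a\epsilon\nvdash a\delta$.

Every Suszko equation therefore satisfies $\epsilon^\circ=\delta^\circ$, so $c$ solves all the open ones. A single defining equation cannot be open, because $c$ is not a theorem. It cannot be closed, because $x\nvdash y$.

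Recall that a *matrix* is an algebra with a set $F$ of designated elements. The logic of a class of matrices consists of the inferences that preserve designation under all valuations.

**Example 14 (condition (B) is needed).** Let $\vdash$ be the logic of all matrices in which $d=d'$ and $a(y)=a(c)$ for every $y\in F$. Both $ax\approx ac$ and $d\approx d'$ are Suszko equations. The second has no solution, so (A) holds.

For a formula $\varphi$ in $x$, now let $\varphi^\circ$ result from replacing a terminal $ax$ by $ac$, and $d'$ by $d$. The formulas $\varphi^\circ$ form an algebra in which $\varphi$ has value $\varphi^\circ$ under $x\mapsto x$.

Given $\epsilon^\circ\neq\delta^\circ$, choose $M>|\epsilon|,|\delta|$ and put $g=b^M\epsilon^\circ$. Redefine $a(g)=ac$, and let $F=\{x,g\}$. This matrix belongs to our class. It refutes both $x,b^M\epsilon\vdash b^M\delta$ and $x\vdash c$.

So every Suszko equation satisfies $\epsilon^\circ=\delta^\circ$, and $c$ solves all the open ones. Since $x\nvdash c$, condition (B) fails. The logic has no algebraic semantics.

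**Example 15 (logical equivalence can be trivial).** In the language with one binary connective $*$, let $e$ be
$$x*x\approx(x*x)*(x*x),$$
and let $\vdash$ be axiomatized by the rules (S) for $e$. Every instance of these rules has two distinct premises. So every set with at most one element is a theory. Thus there are no theorems, no two distinct formulas are interderivable, and the logic is not locally tabular.

None of the criteria from [M] listed in the introduction applies, but Corollary 2 gives an algebraic semantics. The set $\{e\}$ itself is not defining, since $e(x)$ entails $e(x*x)$ while $x\nvdash x*x$.

## 8. Proof of Theorem 4

### Finite matrices

The matrices are given by their tables. Suppose first that there is a connective $f$ of positive arity, and put $g(x)=f(x,\dots,x)$. By finiteness, an equation $g^m(x)\approx g^{m'}(x)$ with $m\ne m'$ holds in all the matrices. It is an open Suszko equation with no solution, so (A) and (B) hold. If the logic is not graph-based, the answer is therefore yes, as in [M, Prop. 11.3].

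Now let the logic be graph-based. In each matrix $(A,F)$, identify $y$ and $z$ when
$$\Box^jy\in F\iff\Box^jz\in F\qquad\text{for all }j .$$
It suffices to test $j<|A|^2$. So the quotients are computable in polynomial time, and they determine the same logic. After this reduction, an equation is a Suszko equation exactly when every designated element satisfies it. The logic is unital exactly when each matrix has at most one designated element.

Conditions (G0) and (G1) can be checked directly. If $\Box$ is absent, there are only quadratically many equations and every formula is a variable or constant. So (G2) can be checked directly too.

If $\Box$ is present, (A) holds. Then "(G2) or (G3)" is equivalent to the following statement. The logic is unital, and for some constant $c$ one of the two systems
$$\Box^kc=y_i\quad(\text{all }i),\qquad\qquad\Box^ky_i=c\quad(\text{all }i)$$
has a solution $k\geq0$. Here $(A_i,\{y_i\})$ ranges over the matrices that have a designated element.

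For each system and each $i$, the admissible $k$ form the empty set, a singleton $\{k_i\}$, or an infinite progression $k_i+d_i\mathbb N$. We have $k_i,d_i\le|A_i|$, and these data are found by iterating $\Box$. If a singleton occurs, test its element. If all the sets are infinite progressions, the Chinese remainder theorem says that they intersect exactly when
$$k_i\equiv k_j\pmod{\gcd(d_i,d_j)}\qquad\text{for all }i,j .$$
All of this takes polynomial time, which proves part 1.

### Finite calculi: the upper bound

By Theorem 3, it suffices to quantify over finite $\tau$. A chain of steps uses only finitely many members of $\Gamma$. So, by Lemma 5, a finite $\tau$ is defining exactly when the following holds for all finite $\Delta$ and all $\varphi$: if $\varphi$ satisfies $\tau$ modulo $\Delta$, then $\Delta\vdash\varphi$.

Both sides of this implication are computably enumerable. Being defining is therefore $\Pi^0_2$, and having an algebraic semantics is $\Sigma^0_3$.

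### Finite calculi: the lower bound

Fix a $\Sigma^0_3$-complete set $X=\{i:\exists n\,\forall m\,\exists k\ R(i,n,m,k)\}$ with $R$ computable. Put
$$W(i,n,m)\iff\forall m'\le m\ \exists k\ R(i,n,m',k).$$
Then $W$ is computably enumerable and downward closed in $m$. If $i\in X$, some $n$ satisfies $W(i,n,m)$ for all $m$. If $i\notin X$, each $n$ satisfies it for only finitely many $m$.

We use the standard representation of computably enumerable relations by Horn clauses (cf. [Sm]). Write $\bar n=\mathsf s^n0$. There is a finite set $\Pi$ of definite Horn clauses over $0$, $\mathsf s$ and some predicate symbols, including a ternary $\mathsf W$, with two properties:

* The predicates have an interpretation on $\mathbb N$ that makes $\Pi$ true and interprets $\mathsf W$ as $W$.
* If $W(i,n,m)$ holds, then $\mathsf W(\bar i,\bar n,\bar m)$ is derivable from $\Pi$.

To obtain $\Pi$, express $W$ as a projection of the zero set of a primitive recursive function, and use one predicate for the graph of each function in its definition.

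Our language consists of $0$, $\mathsf s$, the predicates of $\Pi$ regarded as connectives, unary $\mathsf a,\mathsf b$, a binary $\to$ and a quaternary $\mathsf D$. Let $\vdash_i$ be axiomatized by the clauses of $\Pi$, read as rules, together with the following rules, in which $u,v,x,y,\vec z,\vec z\,'$ are distinct variables:
$$\begin{aligned}
&\text{(H1)}&&\rhd\ x\to x,\qquad\quad x,\ x\to y\ \rhd\ y;\\
&\text{(H2)}&&\rhd\ \mathsf D(u,0,\mathsf au,\mathsf bu),\qquad\quad \rhd\ \mathsf D(u,0,\mathsf bu,\mathsf au);\\
&\text{(H3)}&&\mathsf D(u,v,x,y)\ \rhd\ \mathsf D\big(u,\mathsf sv,g(\vec z,x,\vec z\,'),g(\vec z,y,\vec z\,')\big);\\
&\text{(H4)}&&\mathsf W(\bar i,u,v),\ \mathsf D(u,v,x,y),\ x\ \rhd\ y .
\end{aligned}$$
There is one rule (H3) for each argument place of each connective $g$. The calculus is finite and computable from $i$. The rules (H1) make it protoalgebraic. We show that $\vdash_i$ has an algebraic semantics if and only if $i\in X$.

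**Suppose $i\in X$**, with witness $n$. Let $C$ be a context whose hole has depth $m$. By (H2) and (H3), the formula $\mathsf D(\bar n,\bar m,C[\mathsf a\bar n],C[\mathsf b\bar n])$ is a theorem, and so is the formula with its last two arguments exchanged. Also $\mathsf W(\bar i,\bar n,\bar m)$ is a theorem. By (H4), $\mathsf a\bar n\approx\mathsf b\bar n$ is a Suszko equation. It has no solution, so (A) holds, and Theorem 1 gives an algebraic semantics.

**Suppose $i\notin X$.** We need some notation.

* Let $\#\varphi$ be the number of consecutive symbols $\mathsf s$ at the root of $\varphi$.
* Write $\varphi\simeq\psi$ if the two formulas become equal when every $\mathsf b$ is replaced by $\mathsf a$.
* Say that $\varphi$ *has type* $(n,m)$ if it has, at depth $m$, a subformula $\mathsf a\chi$ or $\mathsf b\chi$ with $\#\chi=n$.
* Call $\varphi$ *active* if it has some type $(n,m)$ with $W(i,n,m)$.

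The number $\#\varphi$, the types of $\varphi$, and being active are all invariant under $\simeq$. Let $T$ consist of the following formulas:

1. $\mathsf P(\varphi_1,\dots,\varphi_r)$, where $\mathsf P$ is a predicate of $\Pi$ that is true of $(\#\varphi_1,\dots,\#\varphi_r)$;
2. $\mathsf D(\chi,\mu,\varphi,\psi)$, where $\varphi\simeq\psi$ and $\varphi$ has type $(\#\chi,\#\mu)$;
3. $\varphi\to\psi$, where either $\varphi=\psi$, or $\varphi\simeq\psi$ and $\varphi$ is active.

Let $\epsilon\approx\delta$ be any nontrivial equation. The types of $\mathsf s^M\epsilon$ are the pairs $(n,m+M)$, where $(n,m)$ is one of the finitely many types of $\epsilon$. Since $i\notin X$, we can choose $M\ge1$ so that $\mathsf s^M\epsilon$ is not active. Put
$$\Gamma=T\cup\{x,\ \mathsf s^M\epsilon\}.$$
We claim:
$$\text{if }\varphi\in\Gamma\text{ is active and }\varphi\simeq\psi,\text{ then }\psi\in\Gamma.\tag{$\dagger$}$$
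The formulas $x$ and $\mathsf s^M\epsilon$ are not active. For formulas of kinds 1 and 2, the claim follows from invariance under $\simeq$. If $\alpha\to\beta\in T$ is active, then $\alpha$ or $\beta$ is active, by downward closure of $W$. Since $\alpha\simeq\beta$, both are. Hence every formula $\simeq$-equivalent to $\alpha\to\beta$ is of kind 3. This proves $(\dagger)$.

Now $\Gamma$ is closed under all substitution instances of the rules.

* For $\Pi$, use $\#0=0$, $\#\mathsf s\varphi=\#\varphi+1$, and the truth of $\Pi$ in $\mathbb N$.
* For (H2), (H3) and the axiom in (H1), use the definition of $T$.
* For modus ponens, use the description of kind 3 and $(\dagger)$.
* For (H4), the first two premises imply that the third is active and $\simeq$-equivalent to the conclusion. So $(\dagger)$ applies.

Thus $\Gamma$ is a theory. It contains $x$ and $\mathsf s^M\epsilon$, but not $\mathsf s^M\delta$. So $\epsilon\approx\delta$ is not a Suszko equation, and not every formula is a theorem.

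All Suszko equations of $\vdash_i$ are therefore trivial, and (A) fails. By Lemma 7, $\vdash_i$ has no algebraic semantics. This completes the proof of Theorem 4. ∎
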